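\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}{\noindent}
\newcommand{\one}{\mathbf 1}
\newcommand{\bY}{\overline Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tB}{\widetilde B}
\newcommand{\tQ}{\widetilde Q}
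\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp limit theorems for the occupation measure of\\ superprocesses in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the occupation measure $\int_0^tX_s\,ds$ of a superprocess on $\R^d$, $d\ge3$, started from Lebesgue measure, in a Gaussian environment that is white in time and correlated in space. We prove the strong law of large numbers in the whole weak disorder phase, with no smallness or decay assumption on the covariance. In the whole $L^2$ phase we prove an almost sure quenched functional central limit theorem with deterministic variance. It covers the dimensions $d=3,4$, which were left as a conjecture by Fan, Hong and Xiong. For the covariances $\kappa(1+|x-y|^2)^{-\alpha/2}$ with $\alpha>2$, both ranges of $\kappa$ are exact, including the behavior at their endpoints.
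\end{abstract}

\section{Introduction}\label{s1}

Super-Brownian motion is the large population limit of critical branching Brownian particles that reproduce independently. Mytnik \cite{M96} let the offspring laws depend on a spatially correlated random field that is renewed at every generation. The resulting limit is the superprocess in a random environment. We ask for which environments its occupation measure
\[
Y_t(\cdot):=\int_0^tX_s(\cdot)\,ds
\]
obeys the classical limit theorems.

Write $\la\mu,\phi\ra=\mu(\phi)=\int\phi\,d\mu$, identify a density with its measure, and let $\lambda$ denote Lebesgue measure. The classical theorems are due to Iscoe \cite{Isc86,Isc86b}. For super-Brownian motion with $X_0=\lambda$ in $d\ge3$, one has $T^{-1}Y_T\to\lambda$ vaguely a.s., and $b_T^{-1}(Y_T(\phi)-T\la\lambda,\phi\ra)$ is asymptotically Gaussian, where
\[
b_T=\begin{cases}T^{3/4},&d=3,\\ \sqrt{T\log T},&d=4,\\ T^{1/2},&d\ge5.\end{cases}
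\]
Functional versions for particle systems were proved by Bojdecki, Gorostiza and Talarczyk \cite{BGT}, and by Birkner and Z\"ahle \cite{BZ} for state-dependent branching.

We now describe the model. Throughout, $d\ge3$ and $g(x,y)\ge0$ is a bounded continuous covariance function on $\R^d$. We call $g$ \emph{homogeneous} if $g(x,y)=g(x-y)$. Let $W$ be a centered Gaussian noise with $\E[W(t,x)W(s,y)]=g(x,y)(s\wedge t)$, extended independently to negative times. Let $\cF_{s,t}$ be generated by its increments on $[s,t]$, and let $\P^W$ be the conditional law given $W$. The process $X$ solves the conditional martingale problem of Mytnik and Xiong \cite{MX07} with $X_0=\lambda$: for $\phi\in C_c^2(\R^d)$,
\[
X_t(\phi)-X_0(\phi)-\int_0^tX_s\big(\tfrac{\Delta}2\phi\big)\,ds-\int_0^t\!\int\phi(x)W(ds,x)X_s(dx)
\]
is a continuous martingale under $\P^W$ with quadratic variation $\int_0^tX_s(\phi^2)ds$. See \cite[Proposition 4.1]{CRZ} for well-posedness.

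The following is known. If $g(x,y)\ge c(|x-y|^{-2}\wedge1)$, then $X_t\to0$ locally in probability \cite{MX07}. Fan, Hong and Xiong \cite{FHX} considered
\begin{equation}\label{small}
g(x,y)\le\eps(|x-y|^{-\alpha}\wedge1),\qquad\alpha>2,\quad\eps\text{ sufficiently small}.
\end{equation}
They obtained the strong law of large numbers (LLN) for $d\ge3$, gave a quenched central limit theorem (CLT) along subsequences for $d\ge5$, and conjectured a CLT for $d=3,4$. Chen, Ren and Zhao \cite{CRZ} proved persistence of $X_t$ when the Green potential of the covariance is small. Recently Hong, Xiong and Xu \cite{HXX} located the transition from persistence to local extinction for
\begin{equation}\label{family}
g(x,y)=\kappa(1+|x-y|^2)^{-\alpha/2},\qquad\alpha>2.
\end{equation}
These persistence theorems concern the law of $X_t$. We know of no LLN or CLT for $Y_T$ beyond \eqref{small}.

Our hypotheses involve the parabolic Anderson model driven by $W$. Let $p_t$ and $P_t$ be the Brownian transition density and semigroup, and put $Q_t=\int_0^tP_s\,ds$. The letter $\Pi$ denotes expectation over independent Brownian motions $B,\tB$, and its subscripts give the initial data. Set
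\[
\cE_{s,t}(B)=\exp\Big(\int_s^tW(dr,B_r)-\frac12\int_s^tg(B_r,B_r)\,dr\Big),
\]
and define
\[
Z_{s,t}h(x)=\Pi_{s,x}[\cE_{s,t}(B)h(B_t)]=\int Z(s,x;t,y)h(y)\,dy,\qquad u(t,y)=\int Z(0,x;t,y)\,dx.
\]
Thus $\partial_tu=\frac12\Delta u+u\dot W$ and $u(0)=1$. We use two conditions.
\begin{itemize}
\item[(W)] \emph{Weak disorder.} The family $\{u(t,x):t\ge0,\ x\in\R^d\}$ is uniformly integrable.
\item[(L)] \emph{The $L^2$ phase.} We have $\sup_{t,x}\E[u(t,x)^2]<\infty$, and $g(x,y)\le\bar g(x-y)$ for a bounded function $\bar g\ge0$ with $\int\bar g(z)|z|^{2-d}dz<\infty$.
\end{itemize}
Recall that
\begin{equation}\label{uu}
\E[u(t,x)u(t,y)]=\Pi_{(x,y)}\big[e^{\int_0^tg(B_s,\tB_s)ds}\big].
\end{equation}
By \cite[Lemma 1.1]{FHX}, condition \eqref{small} implies (L), which in turn implies (W). For homogeneous $g$, put
\[
\gamma:=\lim_{t\to\infty}\E[u(t,0)^2]=\Pi_{(0,0)}\big[e^{\int_0^\infty g(B_s-\tB_s)ds}\big]\in[1,\infty].
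\]
In this case (L) says only that $\gamma<\infty$, because $\gamma\ge c\int g(z)|z|^{2-d}dz$.

\begin{theorem}[Quenched LLN]\label{t1}
Assume {\rm(W)}. For $\P$-a.e.\ $W$, it holds $\P^W$-a.s.\ that
\[
\lim_{T\to\infty}T^{-1}Y_T(\phi)=\la\lambda,\phi\ra\qquad\text{for all }\phi\in C_c(\R^d).
\]
\end{theorem}

The fluctuations are governed by the conditional Laplace transform. Let $\cS$ consist of the finite sums $f_t(x)=\sum_i\one_{I_i}(t)\phi_i(x)$, with bounded intervals $I_i\subset[0,\infty)$ and $\phi_i\in C_c(\R^d)$. Let $\cS^+$ be its nonnegative elements. If $f\in\cS^+$ and $X$ starts at time $s$ from a measure $\mu$ that is finite or a multiple of $\lambda$, then
\begin{equation}\label{laplace}
\E^W_{s,\mu}\exp\Big(-\int_s^\infty X_t(f_t)\,dt\Big)=e^{-\la\mu,v_f(s)\ra}.
\end{equation}
Here $v_f\ge0$ vanishes after the time support of $f$ and solves the \emph{backward} It\^o equation
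\begin{equation}\label{backward}
v_f(s,x)=\int_s^\infty P_{t-s}\big(f_t-\tfrac12v_f(t)^2\big)(x)\,dt+\int_s^\infty\!\!\int p_{t-s}(x-y)v_f(t,y)W(\hat dt,y)\,dy.
\end{equation}
This is \cite[Theorem 2.15]{MX07}, extended to time integrals by the Markov property as in \cite[Theorem 3.1]{Isc86} and \cite{FHX}. See also \cite[Section 3.1]{HXX} for the direction of time.

Define
\[
\bY_T(\phi)=Y_T(\phi)-\E^WY_T(\phi),\qquad\sigma_T(\phi)^2=\E[\bY_T(\phi)^2],\qquad U_t^\phi(x)=\int_0^tZ_{0,r}\phi(x)\,dr.
\]
For $d\ge4$, let $\xi$ be a standard Brownian motion. For $d=3$, let $\xi$ be the sub-fractional Brownian motion of \cite{BGT}, the continuous centered Gaussian process with
\[
\E[\xi_s\xi_t]=s^{3/2}+t^{3/2}-\tfrac12(s+t)^{3/2}-\tfrac12|s-t|^{3/2}.
\]

\begin{theorem}[Quenched CLT]\label{t2}
Assume {\rm(L)}. For $\P$-a.e.\ $W$, the following hold under $\P^W$ as $T\to\infty$.

\no{\rm(a)} For every nonzero $\phi\in C_c^+(\R^d)$, we have $\sigma_T(\phi)\asymp b_T$ and $\bY_T(\phi)/\sigma_T(\phi)\Rightarrow\cN(0,1)$.

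\no{\rm(b)} Suppose that $d\ge5$ or that $g$ is homogeneous. For every $\phi\in C_c(\R^d)$,
\[
\big(b_T^{-1}\bY_{Tt}(\phi)\big)_{t\ge0}\Rightarrow\big(\sigma(\phi)\xi_t\big)_{t\ge0}\qquad\text{in }C([0,\infty)),
\]
where $\sigma(\phi)$ is the finite deterministic constant given by
\[
\sigma(\phi)^2=\begin{cases}
\frac83(2\pi)^{-3/2}\,\gamma\,\la\lambda,\phi\ra^2,&d=3,\\[2pt]
(2\pi)^{-2}\,\gamma\,\la\lambda,\phi\ra^2,&d=4,\\[2pt]
\int\E[U_\infty^\phi(x)^2]\,dx,&d\ge5.
\end{cases}
\]
\end{theorem}

\begin{remark}
(i) Theorem \ref{t2} settles Conjecture (1) of \cite{FHX}, with no passage to subsequences. In $d=4$ the correct factor is $(T\log T)^{-1/2}$, in place of the factor $T^{-1/2}(\log T)^{-1}$ written there. For inhomogeneous $g$ in $d=3,4$, formula \eqref{inhom} shows that $\sigma_T^2/b_T^2$ is asymptotically a weighted spatial average of $\lim_t\E[u(t,x)^2]$. Neither \eqref{small} nor (L) includes an averaging assumption, so (a) is normalized by $\sigma_T$.

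(ii) For $d\ge5$, the theorem also corrects the variance in \cite[Theorem 1.5]{FHX} (we refer to the arXiv version), which is given there as the random variable $\int U_\infty^\phi(x)^2dx$. The argument there identifies the increasing process $U_t^\phi(x)=\E^W_{0,\delta_x}Y_t(\phi)$ with the solution of a forward equation. The two have the same law for each $t$, but not as processes in $t$. The limiting variance is the mean of that random variable. In the same way, Proposition \ref{p1} below replaces the mixed limit in \cite[Proposition 1.7]{FHX} by a Gaussian one.
\end{remark}

To center by $T\la\lambda,\phi\ra$, we also need the fluctuations of $\tY_T(\phi):=\E^WY_T(\phi)-T\la\lambda,\phi\ra$. Put $\tilde\sigma_T(\phi)^2=\E[\tY_T(\phi)^2]$ and $|h|_g^2=\iint g(x,y)h(x)h(y)\,dx\,dy$.

\begin{proposition}\label{p1}
Assume {\rm(L)} and $g\not\equiv0$. For nonzero $\phi\in C_c^+(\R^d)$, we have $\tilde\sigma_T(\phi)^2\asymp\int_0^T|Q_t\phi|_g^2\,dt$ and $\tY_T(\phi)/\tilde\sigma_T(\phi)\Rightarrow\cN(0,1)$.
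\end{proposition}

\begin{corollary}[Annealed CLT]
Assume {\rm(L)}. The limits in Theorem \ref{t2} also hold under $\P$. Moreover, for nonzero $\phi\in C_c^+(\R^d)$,
\[
\frac{Y_T(\phi)-T\la\lambda,\phi\ra}{\sqrt{\Var Y_T(\phi)}}\Rightarrow\cN(0,1).
\]
\end{corollary}

\begin{proof}
The first claim follows by averaging over $W$. Put $s_T^2=\Var Y_T(\phi)=\sigma_T^2+\tilde\sigma_T^2$. Weak convergence implies locally uniform convergence of characteristic functions, so
\[
\E^We^{i\theta\bY_T/s_T}-e^{-\theta^2\sigma_T^2/(2s_T^2)}\to0\quad\text{a.s.},\qquad
\E e^{i\theta\tY_T/s_T}-e^{-\theta^2\tilde\sigma_T^2/(2s_T^2)}\to0.
\]
Since $\tY_T$ is a function of $W$, we get $\E e^{i\theta(\bY_T+\tY_T)/s_T}\to e^{-\theta^2/2}$.
\end{proof}

The second moment condition in Theorem \ref{t2} cannot be weakened.

\begin{theorem}[Failure of the CLT outside the $L^2$ phase]\label{t3}
Let $g$ be homogeneous, and suppose that $\int g(y)|y-z|^{2-d}dy$ is bounded and tends to $0$ as $|z|\to\infty$. Assume {\rm(W)} and $\gamma=\infty$. For every nonzero $\phi\in C_c^+(\R^d)$ there is $c>0$ such that
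\[
\liminf_{T\to\infty}\P\big(\bY_T(\phi)\le-Kb_T\big)\ge c\qquad\text{for all }K>0.
\]
In particular, there is no sequence $T_n\to\infty$ along which $b_T^{-1}\bY_T(\phi)$ converges in law, either under $\P$ or under $\P^W$ for a.e.\ $W$.
\end{theorem}

The assumption on the potential holds whenever $g(z)\le C|z|^{-\alpha}$ with $\alpha>2$. For the family \eqref{family}, Hong, Xiong and Xu \cite[Section 2]{HXX} prove that there are $0<b_*<\kappa_c<\infty$ with the following properties. We have $\gamma<\infty$ exactly when $\kappa<b_*$, and (W) holds exactly when $\kappa\le\kappa_c$. For $\kappa>\kappa_c$, every compact set is a.s.\ empty after a finite time. This lets us identify the exact range of each limit theorem.

\begin{corollary}\label{c2}
Let $g$ be given by \eqref{family}, and let $\phi\in C_c^+(\R^d)$ be nonzero.

\no{\rm(a)} $T^{-1}Y_T(\phi)\to\la\lambda,\phi\ra$ a.s.\ if and only if $\kappa\le\kappa_c$.

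\no{\rm(b)} $b_T^{-1}\bY_T(\phi)$ has a nondegenerate limit law under $\P^W$ for a.e.\ $W$ if and only if $\kappa<b_*$.
\end{corollary}

\begin{proof}
Theorems \ref{t1}, \ref{t2} and \ref{t3} cover $\kappa\le\kappa_c$. If $\kappa>\kappa_c$, then $Y_\infty(\phi)<\infty$ a.s. Hence $Y_T(\phi)/b_T\to0$, so the LLN fails and any quenched limit of $b_T^{-1}\bY_T(\phi)$ is a point mass.
\end{proof}

\no{\bf Open problems}.

\no(1) For $b_*\le\kappa\le\kappa_c$ we show that the fluctuations are $o(T)$ and are not $O(b_T)$. We do not determine their order or their law.

\no(2) Our converse statements outside weak disorder rest on \cite{HXX}, and are therefore restricted to \eqref{family}. Is (W) necessary for the LLN for every homogeneous $g$ whose potential vanishes at infinity?

\medskip
\no{\bf Organization of the paper}. Section \ref{s2} reduces the three theorems to five lemmas, and Section \ref{s3} computes the conditional moments. Section \ref{s4} completes the LLN by an entropy estimate that needs no uniform second moment bound. Sections \ref{s5} and \ref{s6} complete the CLT; the main step is a concentration bound for the conditional variance. Section \ref{s7} proves Proposition \ref{p1}, and Section \ref{s8} completes Theorem \ref{t3}. The appendices contain two estimates for the linear equation.

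\section{Proofs of the main theorems}\label{s2}

For $f\in\cS$ write $Y(f)=\int_0^\infty X_t(f_t)dt$ and $\bY(f)=Y(f)-\E^WY(f)$. Apply \eqref{laplace} with $\mu=\lambda/n$ to a countable determining family of functions. It follows that, for a.e.\ $W$, the random measure $X_t(dx)dt$ is infinitely divisible under $\P^W$. It is therefore distributed as a fixed measure plus the sum of the points of a Poisson process of measures \cite[Chapter 3]{Kal}. Denote the intensity of this process by $\nu^W$. Second moments are finite by Lemma \ref{lmom}. So, outside one null set of environments,
\begin{align}
\Cov^W(Y(f),Y(f'))&=\int\omega(f)\omega(f')\,\nu^W(d\omega),&&f,f'\in\cS,\label{LK1}\\
\Lambda(f):=\log\E^We^{-\bY(f)}&=\int\big(e^{-\omega(f)}-1+\omega(f)\big)\,\nu^W(d\omega),&&f\in\cS^+.\label{LK2}
\end{align}
We set
\[
\Sigma(f)=\Var^WY(f),\qquad\Xi(f)=\tfrac12\Sigma(f)-\Lambda(f).
\]

\subsection{Proof of Theorem \ref{t1}}

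Under (W) alone we use a truncated second moment, which is estimated in Section \ref{s4}.

\begin{lemma}\label{lA}
Assume {\rm(W)}. Let $\phi\in C_c^+(\R^d)$, $T_0\ge2$ and $T_n=2^nT_0$. Then
\[
\sum_{n\ge0}\E\Big[\big(T_n^{-1}Y_{T_n}(\phi)-\la\lambda,\phi\ra\big)^2\wedge1\Big]<\infty.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1} assuming Lemma \ref{lA}]
Fix an integer $m\ge1$ and take $T_0=2^{1+j/m}$ for $0\le j<m$. The lemma gives $T^{-1}Y_T(\phi)\to\la\lambda,\phi\ra$ a.s.\ along $T=2^{n/m}$. As $Y_T(\phi)$ increases in $T$, all limit points of $T^{-1}Y_T(\phi)$ lie between $2^{-1/m}\la\lambda,\phi\ra$ and $2^{1/m}\la\lambda,\phi\ra$. Let $m\to\infty$, and use a countable family of $\phi$ that determines vague convergence. This proves the claim $\P$-a.s., hence $\P^W$-a.s.\ for a.e.\ $W$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The next three lemmas assume (L). They are proved in Sections \ref{s5} and \ref{s6}.

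\begin{lemma}\label{lB}
{\rm(a)} For $\phi\in C_c(\R^d)$ and a bounded interval $I\subset[0,\infty)$,
\[
\E[\bY(\one_I\phi)^2]\le C(\sup|\phi|)^2\,b_{|I|\vee2}^2,
\]
where $C$ depends on $\phi$ only through a ball containing its support. If $\phi\ge0$ is nonzero, then $\sigma_T(\phi)\asymp b_T$.

\no{\rm(b)} If $d\ge5$ or $g$ is homogeneous, then $b_T^{-2}\E[\bY_{Ts}(\phi)\bY_{Tt}(\phi)]\to\sigma(\phi)^2\E[\xi_s\xi_t]$ for all $s,t\ge0$.
\end{lemma}

\begin{lemma}\label{lC}
For a.e.\ $W$, for all $\phi,\psi\in C_c(\R^d)$ and $s,t\ge0$,
\[
\lim_{T\to\infty}b_T^{-2}\Big(\E^W[\bY_{Ts}(\phi)\bY_{Tt}(\psi)]-\E[\bY_{Ts}(\phi)\bY_{Tt}(\psi)]\Big)=0.
\]
\end{lemma}

\begin{lemma}\label{lD}
There is $\delta>0$ such that $\E\,\Xi(b_T^{-1}\one_{[0,T]}\phi)\le C(\phi)(b_T/T)^\delta$ for all $\phi\in C_c^+(\R^d)$ and $T\ge2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2} assuming Lemmas \ref{lB}--\ref{lD}]
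For $y\ge0$ we have $y^2/2-y+1-e^{-y}\ge c(y^2\wedge y^3)$. For real $y$ we have $|e^{iy}-1-iy+y^2/2|\le y^2\wedge|y|^3$. The Poisson representation therefore gives $\Xi\ge0$ on $\cS^+$ and
\begin{equation}\label{char}
\big|\E^We^{i\bY(f)}-e^{-\Sigma(f)/2}\big|\le C\theta^3\,\Xi(f')\qquad\text{if }|f|\le\theta f',\ \theta\ge1.
\end{equation}
Choose $\chi_k\in C_c^+(\R^d)$ equal to $1$ on $\{|x|\le k\}$. The bound of Lemma \ref{lD} is summable along $T=2^n$. So for a.e.\ $W$ we have $\Xi(b_{2^n}^{-1}\one_{[0,2^n]}\chi_k)\to0$ for every $k$. Fix such a $W$ for which Lemma \ref{lC} also holds. If $f^T\in\cS$ and $|f^T|\le Kb_T^{-1}\one_{[0,KT]}\chi_k$ for fixed $K,k$, then \eqref{char}, used with $2^{n-1}<KT\le2^n$, yields
\begin{equation}\label{char2}
\E^We^{i\bY(f^T)}-e^{-\Sigma(f^T)/2}\to0.
\end{equation}
Take $f^T=\theta\sigma_T(\phi)^{-1}\one_{[0,T]}\phi$. Lemmas \ref{lB}(a) and \ref{lC} give $\Sigma(f^T)\to\theta^2$, which proves (a). Taking $f^T=b_T^{-1}\sum_j\theta_j\one_{[0,Tt_j]}\phi$ and using Lemma \ref{lB}(b), we get convergence of the finite-dimensional distributions in (b).

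For tightness we may assume $\phi\ge0$. The increments of $Y_t(\phi)$ are increasing functions of a Poisson process, so they are associated under $\P^W$ by the Harris inequality \cite[Theorem 20.4]{LP}. Newman and Wright \cite{NW} showed that the partial sums of associated, centered, square integrable variables satisfy
\[
P\Big(\max_{j\le n}|S_j|\ge x\Big)\le2P\Big(|S_n|\ge x-\sqrt{2\Var S_n}\Big).
\]
Apply this on finer and finer grids to the continuous process $\xi^T_t=b_T^{-1}\bY_{Tt}(\phi)$. For $h\le1$, the increment $\xi^T_{t+h}-\xi^T_t$ is asymptotically Gaussian, and its variance converges to a limit of at most $Ch$. Hence, for $\eps>0$ and small $h$,
\[
\limsup_{T\to\infty}\P^W\Big(\sup_{t\le r\le t+h}|\xi^T_r-\xi^T_t|>\eps\Big)\le4e^{-\eps^2/(8Ch)}.
\]
The right side is $o(h)$, uniformly in $t$. Summing over a partition of a compact time interval proves tightness.
\end{proof}

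\subsection{Proof of Theorem \ref{t3}}

The following lemma is proved in Section \ref{s8}.

\begin{lemma}\label{lE}
Under the assumptions of Theorem \ref{t3}, there is $c_1>0$ such that for every $\theta>0$,
\[
\liminf_{T\to\infty}\P\big(\Lambda(\theta b_T^{-1}\one_{[0,T]}\phi)\ge1\big)\ge c_1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t3} assuming Lemma \ref{lE}]
On the event in the lemma, choose $\theta'=\theta'(W)\in(0,\theta]$ such that $f=\theta'b_T^{-1}\one_{[0,T]}\phi$ has $\Lambda(f)=1$. Since $(e^{-y}-1+y)/y^2$ decreases, \eqref{LK2} gives $\Lambda(2f)\le4$. The Paley--Zygmund inequality then gives $\P^W(e^{-\bY(f)}\ge e/2)\ge e^{-2}/4$. Therefore
\[
\liminf_{T\to\infty}\P\big(\bY_T(\phi)\le-(1-\log2)b_T/\theta\big)\ge c_1e^{-2}/4,
\]
and $\theta>0$ is arbitrary.
\end{proof}

\section{Moment formulas}\label{s3}

\no{\bf Conventions}. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$ and $|\cdot|_p$ for that of $L^p(\R^d)$. Constants $C$ may depend on $d$, $g$, $\bar g$ and the test functions. We always take $T\ge2$ and put $\rho_T=b_T^2/T$. Since $\la\phi,P_t\phi\ra\asymp(1+t)^{-d/2}$ for nonzero $\phi\in C_c^+(\R^d)$, we have
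\begin{equation}\label{Qnorm}
|Q_T\phi|_2^2\asymp\rho_T,\qquad|Q_T\phi|_\infty\le C.
\end{equation}

We use the following standard properties of the Feynman--Kac kernel. The operator $Z_{s,t}$ is $\cF_{s,t}$-measurable, has mean $P_{t-s}$, and satisfies $Z_{r,s}Z_{s,t}=Z_{r,t}$. In particular,
\begin{equation}\label{flow}
\la u(s),Z_{s,t}h\ra=\la u(t),h\ra
\end{equation}
for every $h\ge0$, random or not. The process $M_t(x):=Z_{0,t}1(x)$ is a continuous martingale with mean one. Reversing the noise on $[0,t]$ turns $u(t,\cdot)$ into $M_t(\cdot)$.

For $f\in\cS^+$ define
\[
V_f(s,x)=\int_s^\infty Z_{s,t}f_t(x)\,dt.
\]
This field solves \eqref{backward} without the quadratic term, and $0\le v_f\le V_f$ by comparison. By \eqref{laplace}, $v_f$ increases with $f$. Both $v_f(s)$ and $V_f(s)$ depend only on the noise after time $s$. They are thus independent of $u(s)$, which has mean one.

\begin{lemma}\label{lmom}
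For $f\in\cS^+$ and $s\ge0$, almost surely,
\begin{gather}
V_f(s)-v_f(s)=\frac12\int_s^\infty Z_{s,t}\big(v_f(t)^2\big)\,dt,\label{duhamel}\\
\E^WY(f)=\la\lambda,V_f(0)\ra=\int_0^\infty\la u(t),f_t\ra\,dt,\label{mean}\\
\Lambda(f)=\frac12\int_0^\infty\la u(t),v_f(t)^2\ra\,dt,\qquad\Sigma(f)=\int_0^\infty\la u(t),V_f(t)^2\ra\,dt<\infty,\label{var}\\
\la u(s),V_f(s)-v_f(s)\ra\le\Lambda(f).\label{loss}
\end{gather}
\end{lemma}

\begin{proof}
The difference $V_f-v_f$ solves the linear backward equation with source $v_f^2/2$. So does the right side of \eqref{duhamel}, by the stochastic Fubini theorem, since $v_f(t)$ is independent of the noise before $t$. Both have bounded second moments because $g$ is bounded and $v_f\le V_f$. Uniqueness for the linear equation gives \eqref{duhamel}. By \eqref{flow},
\begin{equation}\label{loss2}
\la u(s),V_f(s)-v_f(s)\ra=\frac12\int_s^\infty\la u(t),v_f(t)^2\ra\,dt.
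\end{equation}
The integral $\int\la u,V_f^2\ra dt$ has finite mean, since $\|Z_{s,t}h(x)\|_2\le e^{|g|_\infty(t-s)/2}P_{t-s}h(x)$ for $h\ge0$. From \eqref{laplace} and \eqref{loss2} with $s=0$,
\[
-\log\E^We^{-\theta Y(f)}=\theta\la\lambda,V_f(0)\ra-\frac12\int_0^\infty\la u(t),v_{\theta f}(t)^2\ra\,dt.
\]
Let $\theta=1/n\to0$. We have $v_{\theta f}/\theta\le V_f$, and $v_{\theta f}/\theta\to V_f$ by \eqref{duhamel}. By dominated convergence, the terms of order $\theta$ and $\theta^2$ give the formulas for the mean and for $\Sigma(f)$. Taking $\theta=1$ gives the formula for $\Lambda(f)$, and \eqref{loss} follows from \eqref{loss2}.
\end{proof}

\section{Estimates of the truncated second moment}\label{s4}

This section proves Lemma \ref{lA}. Assume (W), and normalize $\phi\in C_c^+(\R^d)$ by $\la\lambda,\phi\ra=1$. The first lemma adapts a result of Junk \cite{Junk} for lattice polymers; its proof is in Appendix \ref{a1}.

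\begin{lemma}\label{lp}
Under {\rm(W)}, there is $p_0>1$ such that $\sup_{t,x}\|u(t,x)\|_{p_0}<\infty$.
\end{lemma}

Put $D_T=T^{-1}\E^WY_T(\phi)-1$ and $\Psi(x)=x^2/(2+|x|)$. The function $\Psi$ is convex. We bound $\E\Psi(D_T)$ by the entropy that is lost when the averaging window is doubled.

\begin{lemma}\label{lent}
For every $T_0\ge2$, we have $\sum_{n\ge0}\E\Psi(D_{2^nT_0})<\infty$.
\end{lemma}

\begin{proof}
For $r\le s<t$, consider $\int_s^t\la\lambda,Z_{r,t'}\phi\ra\,dt'$. As $r$ decreases, this is a martingale for $(\cF_{r,t})$. Its $L^{p_0}$ norm is at most $C(t-s)$ by Lemma \ref{lp}. Let $S(s,t)$ be its limit as $r\to-\infty$. Then $S$ is additive over adjacent intervals, and its law is invariant under time shifts. The variable $S(-T,0)$ has mean $T$ and is independent of $\cF_{0,T}$. By \eqref{mean}, $\E[S(0,T)\mid\cF_{0,T}]=T(1+D_T)$.

Let $\Phi(x)=x\log x$ and $h(T)=\E\Phi(S(0,T)/T)$. Jensen's inequality and the $L^{p_0}$ bound give $0\le h(T)\le C$. The inequality $\Phi(1+z)+\Phi(1-z)\ge z^2$ for $|z|\le1$ implies
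\[
\frac{\Phi(x)+\Phi(y)}2-\Phi\Big(\frac{x+y}2\Big)\ge\frac{(x-y)^2}{4(x+y)},\qquad x,y\ge0.
\]
The right side, taken to be $0$ at the origin, is jointly convex. Insert $x=S(-T,0)/T$ and $y=S(0,T)/T$, and apply Jensen's inequality conditionally on $\cF_{0,T}$. We obtain
\[
h(T)-h(2T)\ge\frac14\E\Big[\frac{D_T^2}{2+D_T}\Big]\ge\frac14\E\Psi(D_T).
\]
The sum along $T=2^nT_0$ telescopes.
\end{proof}

Next we control the branching fluctuations by those of the environment. A related stopping argument is used in \cite[Lemma 3.1]{HXX} to show that a space-time energy is a.s.\ finite for the kernels \eqref{family}. The version below is quantitative and needs no lower bound on $g$.

\begin{lemma}\label{lstop}
We have $\E[(T^{-1}Y_T(\phi)-1)^2\wedge1]\le C\,\E\Psi(D_T)+Cb_T^2/T^2$.
\end{lemma}

\begin{proof}
Let $f=\one_{[0,T]}\phi$ and $V=V_f$, so that
\begin{equation}\label{Veq}
V(s,x)=Q_{T-s}\phi(x)+\int_s^T\!\!\int p_{r-s}(x-y)V(r,y)W(\hat dr,y)\,dy.
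\end{equation}
Integrating in $x$ shows that $D(s):=T^{-1}(\la\lambda,V(s)\ra-(T-s))$ is a continuous square integrable martingale in reversed time. It satisfies $D(T)=0$ and $D(0)=D_T$, and its bracket is $T^{-2}\int_s^T|V(r)|_g^2dr$. Define the backward stopping time
\[
\tau=\sup\{s\in[0,T]:|D(s)|\ge1\},\qquad\sup\emptyset=0.
\]
We have $|D(\tau)|\le1$, with equality on $\{\tau>0\}$. Since $x^2\le3\Psi(x)$ on $[-1,1]$, optional stopping gives
\begin{equation}\label{stop}
\P(\tau>0)\le\E[D(\tau)^2]=T^{-2}\,\E\int_\tau^T|V(r)|_g^2\,dr\le3\E\Psi(D_T).
\end{equation}

Set $A=\E\int_\tau^T|V(s)|_2^2\,ds$, which is finite. On $\{\tau<s\}$ we may insert $\one_{\{r>\tau\}}$ in the stochastic integral in \eqref{Veq}. The It\^o isometry then gives
\[
\E\big[\one_{\{\tau<s\}}|V(s)|_2^2\big]\le|Q_T\phi|_2^2+\E\int_s^T\one_{\{r>\tau\}}\iint p_{2(r-s)}(y-z)g(y,z)V(r,y)V(r,z)\,dy\,dz\,dr.
\]
Integrate over $s\in[0,T]$, and choose $t_0>0$ with $t_0|g|_\infty\le1/2$. The spatial integral is at most $|g|_\infty|V(r)|_2^2$, so the region $r-s\le t_0$ contributes at most $A/2$. On the remaining region use $g\ge0$ and $\int_{t_0}^\infty|p_{2t}|_\infty dt<\infty$, which holds since $d\ge3$. By \eqref{Qnorm} and \eqref{stop},
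\[
A\le Cb_T^2+C\,\E\int_\tau^T|V(r)|_g^2\,dr\le Cb_T^2+CT^2\,\E\Psi(D_T).
\]
The event $\{\tau<s\}$ belongs to $\cF_{s,T}$, which is independent of $u(s)$. So \eqref{var} gives $\E[\Sigma(f);\tau=0]\le A$. Finally,
\[
\E[(T^{-1}Y_T(\phi)-1)^2\wedge1]\le\P(\tau>0)+\E\big[D(\tau)^2+T^{-2}\Sigma(f);\,\tau=0\big],
\]
and the lemma follows.
\end{proof}

Since $b_T^2/T^2\le CT^{-1/2}$, Lemmas \ref{lent} and \ref{lstop} prove Lemma \ref{lA}.

\section{Moment bounds in the \texorpdfstring{$L^2$}{L2} phase}\label{s5}

We assume (L) in Sections \ref{s5}--\ref{s7}. For $a\ge0$, let $k_t^a$ be the kernel on $\R^{2d}$ of the operator
\[
F\mapsto\Pi_{(x,y)}\big[e^{a\int_0^tg(B_r,\tB_r)dr}F(B_t,\tB_t)\big].
\]
The following bound is proved in Appendix \ref{a2}.

\begin{lemma}\label{lgauss}
There are $a\in(1,2]$, $c\ge1$ and $C<\infty$ such that, for all $t>0$,
\[
k_t^a\big((x,y),(x',y')\big)\le Cp_{ct}(x-x')p_{ct}(y-y').
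\]
\end{lemma}

Fix these $a$ and $c$ until the end of Section \ref{s7}. Put
\[
p=1+a\in(2,3],\qquad\eta(t)=\int p_{2ct}(z)\bar g(z)\,dz.
\]
By (L), $\int_0^\infty\eta(t)dt<\infty$. For an interval $I$, a superscript $I$ means that the increments of $W$ on $I$ have been replaced by those of an independent copy.

\begin{lemma}\label{lres}
Let $\phi\in C_c^+(\R^d)$ and $\tQ=Q_{cT}\phi$. Let $f\in\cS^+$ satisfy $f\le\one_{[0,T]}\phi$. For bounded measurable $h$,
\begin{equation}\label{Lp}
\|Z_{s,t}h(x)\|_p\le CP_{c(t-s)}|h|(x),\qquad\|u(s,x)\|_p\le C,\qquad\|V_f(s,x)\|_p\le C\tQ(x).
\end{equation}
For every interval $I$,
\begin{align}
\|u(s,x)-u^I(s,x)\|_p^2&\le C\int_{I\cap[0,s]}\eta(s-r)\,dr,\label{resu}\\
\int\|V_f(s,x)-V_f^I(s,x)\|_p^2\,dx&\le C\rho_T\int_{I\cap[s,T]}\eta(r-s)\,dr.\label{resV}
\end{align}
\end{lemma}

\begin{proof}
Nelson's hypercontractivity theorem \cite[Chapter 5]{Jan} says that the Ornstein--Uhlenbeck operator with parameter $a^{-1/2}$ is a contraction from $L^2$ to $L^{1+a}$. For a centered Gaussian variable $G$, this operator maps $e^{\sqrt aG-a\Var(G)/2}$ to $e^{G-\Var(G)/2}$. Hence, for a centered Gaussian family $(G_w)$ with bounded variances and a finite signed measure $\mu$,
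\begin{equation}\label{hyper}
\Big\|\int e^{G_w-\Var(G_w)/2}\mu(dw)\Big\|_p^2\le\iint e^{a\Cov(G_w,G_{w'})}\mu(dw)\mu(dw').
\end{equation}
Applied to the definition of $Z_{s,t}h$, this and Lemma \ref{lgauss} give the first bound in \eqref{Lp}. The other two follow by time reversal and Minkowski's inequality.

Now apply \eqref{hyper} to $V_f-V_f^I$. With $J=[s,t\wedge t']$ and $g_r=g(B_r,\tB_r)$,
\[
\|V_f(s,x)-V_f^I(s,x)\|_p^2\le2\int_s^T\!\!\int_s^T\Pi_{s,(x,x)}\Big[f_t(B_t)f_{t'}(\tB_{t'})\big(e^{a\int_Jg_rdr}-e^{a\int_{J\setminus I}g_rdr}\big)\Big]dt\,dt'.
\]
The difference of exponentials is at most $ae^{a\int_Jg_rdr}\int_{J\cap I}g_r\,dr$. By the Markov property at time $r$, the right side is at most
\[
2a\int_{I\cap[s,T]}dr\iint k^a_{r-s}\big((x,x),(y,z)\big)g(y,z)\Theta_r(y,z)\,dy\,dz,
\]
where
\[
\Theta_r(y,z)=\int_r^T\!\!\int_r^T\Pi_{r,(y,z)}\big[\phi(B_t)\phi(\tB_{t'})e^{a\int_r^{t\wedge t'}g_{r'}dr'}\big]dt\,dt'.
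\]
For $t\le t'$, the last integrand is at most $CP_{c(t-r)}\phi(y)P_{c(t-r)+t'-t}\phi(z)$. So $\Theta_r(y,z)\le C\tQ(y)\tQ(z)$. Use Lemma \ref{lgauss} again and integrate in $x$. For each $r$ we get at most
\[
C\iint p_{2c(r-s)}(y-z)\bar g(y-z)\tQ(y)\tQ(z)\,dy\,dz\le C\eta(r-s)|\tQ|_2^2,
\]
by Young's inequality. With \eqref{Qnorm} this proves \eqref{resV}. The same computation for $M_s(x)$, with a constant in place of $\Theta_r$ and no integration in $x$, gives $\|M_s(x)-M_s^I(x)\|_p^2\le C\int_{I\cap[0,s]}\eta(r)dr$. Time reversal gives \eqref{resu}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{t2} uses the sign of $g$ only in these two lemmas. If $g$ changes sign and $\sup_{x,y}\Pi_{(x,y)}\exp\int_0^\infty g^+(B_s,\tB_s)ds<\infty$, apply Lemma \ref{lgauss} to $g^+$ and bound the difference of exponentials by $ae^{a\int_Jg_r^+dr}\int_{J\cap I}g_r^+dr$. Theorem \ref{t2} thus holds under \eqref{small} without the assumption $g\ge0$.
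\end{remark}

\begin{proof}[Proof of Lemma \ref{lB}]
For (a) we may take $\phi\ge0$. By \eqref{var} and \eqref{Lp},
\[
\E\Sigma(\one_I\phi)\le C\int_I\!\int_I\int_0^{t\wedge t'}\la\phi,P_{c(t+t'-2s)}\phi\ra\,ds\,dt\,dt'\le C|\phi|_\infty^2\int_I\!\int_I(1+|t-t'|)^{1-d/2}\,dt\,dt'.
\]
This is the required upper bound. Jensen's inequality gives $\sigma_T(\phi)^2\ge\int_0^T|Q_t\phi|_2^2\,dt\ge b_T^2/C$.

For (b), polarization of \eqref{var} and stationarity in time give
\begin{equation}\label{cov}
\E[\bY_{Ts}(\phi)\bY_{Tt}(\phi)]=\int_0^{T(s\wedge t)}dr\int\E\big[U^\phi_{Ts-r}(x)U^\phi_{Tt-r}(x)\big]dx.
\end{equation}
Let $\|\cdot\|_*$ be the norm of $L^2(\P\otimes\lambda)$. If $d\ge5$, then \eqref{Lp}, \eqref{Qnorm} and monotone convergence, applied to $\phi^\pm$, show that $\|U_A^\phi-U_\infty^\phi\|_*\to0$ as $A\to\infty$. This proves (b) for $d\ge5$.

Let $d\in\{3,4\}$, so that $\rho_T\to\infty$. We claim that
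\begin{equation}\label{factor}
\sup_{A\le T}\|U_A^\phi-M_\infty Q_A\phi\|_*^2=o(\rho_T).
\end{equation}
By linearity assume $\phi\ge0$, and fix $L>0$. For $A\le L$ the norm is bounded by a constant depending on $L$. For $A>L$,
\[
\E[U_A^\phi\mid\cF_{0,L}]=U_L^\phi+Z_{0,L}h,\qquad h:=Q_{A-L}\phi.
\]
Resampling on $I=[L,\infty)$, Lemma \ref{lres} gives
\[
\|U_A^\phi-U_L^\phi-Z_{0,L}h\|_*^2+\|(M_\infty-M_L)Q_A\phi\|_*^2\le C\rho_T\int_L^\infty\eta(t)\,dt.
\]
By Plancherel's theorem, $|\nabla h|_2^2\le C\int|\hat\phi(z)|^2|z|^{-2}dz\le C$. Applying \eqref{Lp} to $h-h(x)$, we get
\[
\|Z_{0,L}h-M_Lh\|_*\le C\int p_{cL}(z)\,|h(\cdot+z)-h|_2\,dz\le C\sqrt L.
\]
Also $\|U_L^\phi\|_*+\|M_L(h-Q_A\phi)\|_*\le CL$. Letting $T\to\infty$ and then $L\to\infty$ proves \eqref{factor}.

Put $\gamma(x)=\E[M_\infty(x)^2]=\lim_t\E[u(t,x)^2]$. By \eqref{cov} and \eqref{factor},
\begin{equation}\label{inhom}
\E[\bY_{Ts}(\phi)\bY_{Tt}(\phi)]=T\int_0^{s\wedge t}dr\int\gamma(x)Q_{T(s-r)}\phi(x)Q_{T(t-r)}\phi(x)\,dx+o(b_T^2).
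\end{equation}
For homogeneous $g$ we have $\gamma(x)=\gamma$. Since $(2\pi r)^{d/2}\la\phi,P_r\phi\ra\to\la\lambda,\phi\ra^2$ as $r\to\infty$, for $A,A'>0$ we have
\[
\rho_T^{-1}\la Q_{TA}\phi,Q_{TA'}\phi\ra\to(2\pi)^{-d/2}\la\lambda,\phi\ra^2\times\begin{cases}4\big(\sqrt A+\sqrt{A'}-\sqrt{A+A'}\big),&d=3,\\1,&d=4.\end{cases}
\]
Take $A=s-r$ and $A'=t-r$, and integrate over $r\in[0,s\wedge t]$ by bounded convergence. The last factor integrates to $\frac83\E[\xi_s\xi_t]$ for $d=3$, and to $s\wedge t$ for $d=4$.
\end{proof}

\section{Convergence of the conditional variance and Laplace transform}\label{s6}

\subsection{Concentration of the conditional variance}

Our moment bounds control $\Sigma(f)$ only in $L^{p/2}$, and $p/2$ may be close to $1$. We therefore work with square roots. For $k=1,2$, set
\[
N_k(f)=\Big(\int_0^\infty\la k+u(s),V_f(s)^2\ra\,ds\Big)^{1/2},\qquad\text{so that}\quad\Sigma(f)=2N_1(f)^2-N_2(f)^2.
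\]

\begin{lemma}\label{lES}
There is a function $\eps(T)$ with $\sum_n\eps(2^nT_0)<\infty$ for every $T_0\ge2$, and with the following property. If $\phi\in C_c^+(\R^d)$, $f\in\cS^+$ and $f\le\one_{[0,T]}\phi$, then
\[
\Var N_k(f)\le C(\phi)\,b_T^2\,\eps(T),\qquad k=1,2.
\]
\end{lemma}

\begin{proof}
Let $q=p/2$, let $q'$ be its conjugate exponent, and fix $\delta\in(0,1/q')$. Define
\[
\eps(T)=\int_0^{T+1}\Big(\frac{2+t}T\Big)^\delta\eta(t)\,dt.
\]
Summing a geometric series under the integral gives $\sum_n\eps(2^nT_0)\le C\int_0^\infty\eta(t)dt<\infty$.

Put $F(s,x)=(k+u(s,x))^{1/2}V_f(s,x)$. Then $N=N_k(f)$ is the norm of $F$ in $L^2([0,T]\times\R^d)$. For integers $0\le j<T$, let $F^j$ and $N^j$ be obtained by resampling on $[j,j+1]$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{ES}
\Var N\le\sum_j\E\big[((N-N^j)^+)^2\big].
\end{equation}
Let $\Delta_j(s)=|F(s)-F^j(s)|_2$. The map $y\mapsto\sqrt{k+y}$ is Lipschitz on $[0,\infty)$, and $(u(s),u^j(s))$ is independent of $(V_f(s),V_f^j(s))$. So Minkowski's inequality and Lemma \ref{lres} give
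\begin{equation}\label{Delta}
\|\Delta_j(s)\|_p^2\le\int\|F(s,x)-F^j(s,x)\|_p^2\,dx\le C\rho_T\int_j^{j+1}\eta(|r-s|)\,dr.
\end{equation}
On $\{N>0\}$, the norm $N^j$ is at least the inner product of $F^j$ with $F/N$. Hence
\[
N-N^j\le N^{-1}\int_0^T|F(s)|_2\,\Delta_j(s)\,ds.
\]
Apply the Cauchy--Schwarz inequality with the weights $w_j(s)=(T/(1+|s-j|))^\delta$. It gives $((N-N^j)^+)^2\le A_jA_j'$, where
\[
A_j=\int_0^Tw_j(s)\frac{|F(s)|_2^2}{N^2}\,ds,\qquad A_j'=\int_0^T\frac{\Delta_j(s)^2}{w_j(s)}\,ds,
\]
and $A_j=0$ on $\{N=0\}$. Each $A_j$ averages $w_j$ against the same probability measure. Since $\delta q'<1$, Jensen's inequality gives the deterministic bound
\[
\sum_jA_j^{q'}\le\sup_{s\le T}\sum_jw_j(s)^{q'}\le CT.
\]
By \eqref{Delta}, $\|A_j'\|_q\le C\rho_T\eps(T)$. H\"older's inequality in \eqref{ES} now yields
\[
\Var N\le(CT)^{1/q'}\Big(\sum_j\|A_j'\|_q^q\Big)^{1/q}\le CT\rho_T\,\eps(T).\qedhere
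\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lC}]
Fix $\phi,\psi\in C_c^+(\R^d)$ and $s,t\ge0$, and let $f^n=\one_{[0,2^ns]}\phi+\one_{[0,2^nt]}\psi$. By Lemma \ref{lES}, $\sum_nb_{2^n}^{-2}\Var N_k(f^n)<\infty$. Thus $N_k(f^n)-\E N_k(f^n)=o(b_{2^n})$ a.s. Also $\E N_k(f^n)\le Cb_{2^n}$ by \eqref{Lp}. It follows that $N_k(f^n)^2-\E[N_k(f^n)^2]=o(b_{2^n}^2)$, and hence
\[
\Sigma(f^n)-\E\Sigma(f^n)=o(b_{2^n}^2)\quad\text{a.s.}
\]
By polarization, the assertion of the lemma holds a.s.\ along $T=2^n$. It does so simultaneously for all rational $s,t$ and all $\phi,\psi$ in a countable set $\mathcal D\subset C_c^+(\R^d)$. Choose $\mathcal D$ so that each $\phi\in C_c^+(\R^d)$ lies between pairs of members that are arbitrarily close in the uniform norm and are supported in a ball depending only on $\phi$.

Now take arbitrary $s,t\ge0$, $\phi,\psi\in C_c^+(\R^d)$, an integer $m\ge1$, and $T\in[2^n,2^{n+1})$. Round $Ts$ and $Tt$ down and up to multiples of $2^n/m$; only finitely many multipliers occur. Bound $\phi$ and $\psi$ below and above by members of $\mathcal D$ within distance $1/m$. By \eqref{LK1}, the conditional covariance increases in each nonnegative argument. It is therefore squeezed between two covariances for which the assertion is already known. By Lemma \ref{lB}(a) and the Cauchy--Schwarz inequality, their expectations differ by at most $Cm^{-1/2}b_T^2$ for large $T$. Let $T\to\infty$ and then $m\to\infty$. Bilinearity covers signed $\phi$ and $\psi$.
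\end{proof}

\subsection{The remainder in the Laplace transform}

\begin{proof}[Proof of Lemma \ref{lD}]
Let $f=b_T^{-1}\one_{[0,T]}\phi$, $V=V_f$, $v=v_f$ and $\tQ=Q_{cT}\phi$. By \eqref{var},
\[
\E\,\Xi(f)=\frac12\int_0^T\!\!\int\E[V^2-v^2]\,dx\,ds\le\int_0^T\!\!\int\E[V(V-v)]\,dx\,ds.
\]
By \eqref{Lp} and \eqref{duhamel},
\[
\|V(s,x)\|_p\le Cb_T^{-1}\tQ(x),\qquad\E[V(s,x)-v(s,x)]\le Cb_T^{-2}Q_T(\tQ^2)(x).
\]
Take $\delta=(p-2)/(p-1)$, so that $(2-\delta)/(1-\delta)=p$. Since $0\le V-v\le V$, H\"older's inequality gives
\[
\E[V(V-v)]\le\E[V^{2-\delta}(V-v)^\delta]\le\|V\|_p^{2-\delta}\big(\E[V-v]\big)^\delta.
\]
A second use of H\"older's inequality, now in $x$, yields
\[
\E\,\Xi(f)\le CTb_T^{-2-\delta}\,|\tQ|_2^{2-\delta}\,|Q_T(\tQ^2)|_2^\delta.
\]
Split the time integral defining $Q_T$ at $1$. By Young's inequality and \eqref{Qnorm},
\[
|Q_T(\tQ^2)|_2\le|\tQ|_\infty|\tQ|_2+|\tQ|_2^2\,\Big|\int_1^Tp_t\,dt\Big|_2\le C\rho_T^{3/2}.
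\]
Therefore $\E\,\Xi(f)\le CTb_T^{-2-\delta}\rho_T^{1+\delta}=C(b_T/T)^\delta$.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s7}

By \eqref{mean}, the mild equation for $u$ and the stochastic Fubini theorem,
\[
\tY_T(\phi)=\int_0^T\!\!\int Q_{T-s}\phi(x)u(s,x)W(ds,x)\,dx.
\]
For fixed $T$, this is the terminal value of a continuous martingale with total bracket
\[
A_T=\int_0^T|u(s)Q_{T-s}\phi|_g^2\,ds.
\]
Let $w(t)=|Q_t\phi|_g^2$. By \eqref{uu}, $1\le\E[u(s,x)u(s,y)]\le C$. So $\tilde\sigma_T^2=\E A_T\asymp\int_0^Tw(t)dt$. The function $\sqrt w$ is increasing, Lipschitz, and positive on $(0,\infty)$. Whether or not it is bounded, it follows that $w(T-L)/w(T)\to1$ for each $L$. Hence $w(T)=o(\tilde\sigma_T^2)$.

Put $u_L(s,x)=\E[u(s,x)\mid\cF_{s-L,s}]$, and define $A_{T,L}$ by using $u_L$ in place of $u$. By \eqref{resu},
\[
\E|A_T-A_{T,L}|\le C\tilde\sigma_T^2\Big(\int_L^\infty\eta(t)\,dt\Big)^{1/2}.
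\]
Let $\zeta_j$ be the contribution of $I_j=[jL,(j+1)L]\cap[0,T]$ to $A_{T,L}$, and let $q=p/2\in(1,2)$. The $\zeta_j$ with $j$ of a given parity are independent. By \eqref{Lp}, $\|\zeta_j\|_q\le C\int_{I_j}w(T-s)ds$. For independent centered variables and $q\in[1,2]$, the $q$-th absolute moment of the sum is at most twice the sum of the $q$-th absolute moments \cite{vBE}. Thus
\[
\E|A_{T,L}-\E A_{T,L}|^q\le C(Lw(T))^{q-1}\tilde\sigma_T^2=o(\tilde\sigma_T^{2q}).
\]
Letting $T\to\infty$ and then $L\to\infty$, we get $A_T/\tilde\sigma_T^2\to1$ in probability. By the Dubins--Schwarz theorem, $\tY_T(\phi)/\tilde\sigma_T$ is the value of a standard Brownian motion at time $A_T/\tilde\sigma_T^2$. The proposition follows.\qed

\section{Divergence of the conditional Laplace transform}\label{s8}

We prove Lemma \ref{lE}. Fix $\theta>0$, and put $\eps=\theta/b_T$, $f=\eps\one_{[0,T]}\phi$, $v=v_f$ and $\Lambda=\Lambda(f)$. For a random field $h$ write
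\[
\cI(h)=\int_0^{T/2}\la u(s),h(s)\ra\,ds.
\]
By \eqref{var} and $v^2\ge2vh-h^2$, whenever $\cI(h^2)<\infty$,
\begin{equation}\label{dual}
\Lambda\ge\cI(vh)-\tfrac12\cI(h^2).
\end{equation}
For an interval $J\subset[0,T/2]$, let $V_J(s,x)=\int_{s+J}Z_{s,t}\phi(x)\,dt$. For $s\le T/2$ we have $\eps\one_{s+J}\phi\le f$. Monotonicity of $v_f$ in $f$ and \eqref{loss} give
\[
\la u(s),(\eps V_J(s)-v(s))^+\ra\le\Lambda(\eps\one_{s+J}\phi).
\]
By \eqref{LK2}, $\Lambda(\cdot)$ is increasing and superadditive on $\cS^+$. Grouping the values of $s$ modulo $|J|$, we see that the integral of the right side over $[0,T/2]$ is at most $|J|\Lambda$. Consequently, if $0\le h\le K$,
\begin{equation}\label{linear}
\cI(vh)\ge\eps\,\cI(V_Jh)-K|J|\Lambda.
\end{equation}
The choice of $h$ depends on the dimension.

\subsection{The case \texorpdfstring{$d\ge5$}{d>=5}}

\no{\bf Step 1.} We show that $\int\E[U_\infty^\phi(x)^2]dx=\infty$. Let $\beta=B-\tB$ start at $0$, and put $e_t=\exp\int_0^tg(\beta_r)dr$. By homogeneity,
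\begin{equation}\label{Uinf}
\int\E[U_\infty^\phi(x)^2]\,dx=2\int_0^\infty\Pi[e_t\Theta(\beta_t)]\,dt,\qquad\Theta(z)=\int\phi(y)Q_\infty\phi(y-z)\,dy.
\end{equation}
The function $\Theta$ is continuous and positive. Define
\[
\mu_t(dz)=\int_0^t\Pi[e_sg(\beta_s);\beta_s\in dz]\,ds,\qquad G(z)=\int_0^\infty P_{2s}g(z)\,ds.
\]
Then $\mu_t(\R^d)=\Pi[e_t]-1$, which is finite and tends to $\gamma-1=\infty$. Inserting $e_s=1+\int_0^se_rg(\beta_r)dr$ and using the Markov property gives $\mu_t(\R^d)\le G(0)+\mu_t(G)$. By assumption, $G$ is bounded and $G\le1/2$ outside some ball $O$. Hence
\[
\mu_t(\R^d)\le2G(0)+2|G|_\infty\,\mu_t(O),
\]
so $\mu_t(O)\to\infty$. As $g\le C\Theta$ on $O$, the integral \eqref{Uinf} is infinite.

\medskip
\no{\bf Step 2.} Take $J=[0,L]$, $\psi=V_J\wedge L$ and $h=\eps\psi$. Since $V_J\psi\ge\psi^2$, \eqref{dual} and \eqref{linear} give
\[
(1+\eps L^2)\Lambda\ge\frac{\theta^2}{2T}\,\cI(\psi^2).
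\]
Let $m_L=\int\E[\psi(0,x)^2]dx<\infty$. We claim that $T^{-1}\cI(\psi^2)\to m_L/2$ in $L^1$. Replace $u(s)$ by $\E[u(s)\mid\cF_{s-L',s}]$. By independence and time reversal, the $L^1$ error is at most $m_L\sup_{s\ge L'}\E|M_s(0)-M_{L'}(0)|$. This tends to $0$ as $L'\to\infty$, by (W). After the replacement, the integrand for $s\ge L'$ is stationary, has mean $m_L$, and has a finite range of dependence. The ergodic theorem proves the claim.

By Step 1, $m_L\to\infty$ as $L\to\infty$. Hence $\Lambda\to\infty$ in probability, which proves Lemma \ref{lE} for $d\ge5$.

\subsection{The case \texorpdfstring{$d=3,4$}{d=3,4}}

For $K,L\ge1$, set
\[
\psi(s,x)=Z_{s,s+L}1(x)\wedge K,\qquad m=\E\big[M_L(0)(M_L(0)\wedge K)\big].
\]
Then $\E[\psi^2]\le m\le K$. Since $\gamma=\infty$, we can make $m$ as large as we wish by choosing $L$ and then $K$. Fix a nonzero Lipschitz function $0\le\chi\le1$ supported in $\{1\le|x|\le2\}$. Let $R$ range over the powers of $4$ in $[L,T/4]$, and put $\chi_R(x)=\chi(x/\sqrt R)$ and $V_R=V_{[R,2R]}$. The sets $\{\chi_R>0\}$ are disjoint, and $\sum_RR^{2-d/2}\asymp\rho_T$ for large $T$. The constants $C,c_1,c_2$ below do not depend on $K$, $L$ or $\theta$.

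\medskip
\no{\bf Step 1.} Define $H_T=b_T^{-2}\sum_RR^{1-d/2}\cI(V_R\chi_R)$. We have
\[
\E\,\cI(V_R\chi_R)=\frac T2\int_R^{2R}\la\chi_R,P_t\phi\ra\,dt\ge\frac{TR}C.
\]
By \eqref{flow}, $\la u(s),V_R(s)\ra=\int_{s+R}^{s+2R}\la u(t),\phi\ra dt$. So Lemma \ref{lp} gives $\|\cI(V_R\chi_R)\|_{p_0}\le CTR$. Thus $\E H_T\ge1/C$ and $\|H_T\|_{p_0}\le C$ for large $T$. By the Paley--Zygmund inequality in $L^{p_0}$, there is $c_1>0$ such that
\begin{equation}\label{HT}
\P(H_T\ge c_1)\ge2c_1\qquad\text{for all large }T.
\end{equation}

\no{\bf Step 2.} We show that
\begin{equation}\label{spine}
\E\big|\cI\big(V_R\chi_R(\psi-m)\big)\big|\le CTK\sqrt{LR}.
\end{equation}
We size-bias along a path, as is done for polymers in \cite{Bir}. Let $\Pi^{t,y}$ be the law under which $(B_{t-r})_{0\le r\le t}$ is a Brownian motion from $y$. Let $\hat\E^{t,y}$ be expectation under the probability measure $\cE_{0,t}(B)\,d\P\,d\Pi^{t,y}$. Under this measure $B$ still has law $\Pi^{t,y}$. The Feynman--Kac formula bounds the left side of \eqref{spine} by
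\[
\int_0^Tdt\int\phi(y)\,\hat\E^{t,y}\Big|\int_{S_t}\chi_R(B_s)\big(\psi(s,B_s)-m\big)ds\Big|\,dy,\qquad S_t=[t-2R,t-R]\cap[0,T/2].
\]
For $s\in S_t$ we have $s+L\le t$. Replacing $\chi_R(B_s)$ by $\chi_R(B_{s+L})$ changes the inner expectation by at most $CKR\sqrt{L/R}$.

Let $\cG_r$ be generated by $\cF_{r,t}$ and the path $B$ on $[r,t]$. With $z=B_{s+L}$, homogeneity gives
\[
\hat\E^{t,y}[\psi(s,B_s)\mid\cG_{s+L}]=\int\E\big[\psi(s,x)Z(s,x;s+L,z)\big]dx=\int\E\big[\psi(0,0)Z(0,0;L,z-x)\big]dx=m.
\]
The variable $\zeta_s=\chi_R(B_{s+L})(\psi(s,B_s)-m)$ is $\cG_s$-measurable, bounded by $K$, and centered given $\cG_{s+L}$. So $\zeta_s$ and $\zeta_{s'}$ are orthogonal when $|s-s'|\ge L$. It follows that $\hat\E^{t,y}(\int_{S_t}\zeta_s\,ds)^2\le2K^2LR$, which proves \eqref{spine}.

\medskip
\no{\bf Step 3.} Take $h=c_2\eps\sum_RR^{1-d/2}\chi_R\psi$, with $c_2>0$ to be chosen. Then
\[
\E\,\cI(h^2)\le Cc_2^2\eps^2Tm\sum_RR^{2-d/2}\le Cc_2^2\theta^2m.
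\]
By Markov's inequality, we can fix $c_2$ so small that
\begin{equation}\label{hsq}
\P\big(\cI(h^2)>c_1c_2\theta^2m\big)\le c_1.
\end{equation}
Apply \eqref{linear} to each term of $h$. This gives
\[
\cI(vh)\ge c_2\theta^2(mH_T+H_T')-Cc_2K\eps\rho_T\Lambda,\qquad H_T':=b_T^{-2}\sum_RR^{1-d/2}\cI\big(V_R\chi_R(\psi-m)\big).
\]
Here $\eps\rho_T\to0$. By \eqref{spine}, $\E|H_T'|\le CK\sqrt L\,\rho_T^{-1}\sum_RR^{(3-d)/2}\to0$. Combining this with \eqref{dual}, \eqref{HT} and \eqref{hsq}, we find that with probability at least $c_1-o(1)$,
\[
2\Lambda\ge\tfrac14c_1c_2\theta^2m.
\]
Choose $K$ and $L$ so that the right side is at least $2$. This completes the proof of Lemma \ref{lE}.\qed

\appendix

\section{Proof of Lemma \ref{lp}}\label{a1}

We follow the stopping argument of \cite{Junk}. By time reversal it suffices to bound $M_t(x)$. Let $\tau$ be the first time at which $M_\cdot(x)$ reaches $K>1$. By continuity and optional stopping,
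\[
K\,\P(\tau\le t)=\E[M_t(x);\tau\le t]\le1.
\]
In particular $\P(\tau\le t)\le1/K$. By (W), we can therefore fix $K$ so that $K\P(\tau\le t)\le1/4$ for all $t$ and $x$. Choose $p_0\in(1,2]$ with $K^{p_0-1}\le2$, and set
\[
A_t=\sup_{s\le t,\ y\in\R^d}\E[M_s(y)^{p_0}]\le e^{|g|_\infty t}.
\]
Let $s\le t$. On $\{\tau\le s\}$, the variable $M_s(x)/K$ is the average of $Z_{\tau,s}1(y)$ against the probability density $K^{-1}Z(0,x;\tau,y)$. The noise after $\tau$ is independent of the past, so Jensen's inequality gives
\[
\E[M_s(x)^{p_0}]\le K^{p_0}+K^{p_0}\P(\tau\le s)A_t\le K^{p_0}+\tfrac12A_t.
\]
Hence $A_t\le2K^{p_0}$ for all $t$.\qed

\section{Proof of Lemma \ref{lgauss}}\label{a2}

Write $\mathbf B=(B,\tB)$, and use bold letters for points of $\R^{2d}$. By (L) and \eqref{uu}, the function $H(\mathbf x)=\Pi_{\mathbf x}\exp\int_0^\infty g(\mathbf B_t)dt$ is bounded by some $K\ge2$. Let
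\[
\mathcal KF(\mathbf x)=\Pi_{\mathbf x}\int_0^\infty g(\mathbf B_t)F(\mathbf B_t)\,dt.
\]
By the Markov property, $\Pi_{\mathbf x}\exp(b\int_0^\infty g(\mathbf B_t)dt)=\sum_{n\ge0}b^n\mathcal K^n1(\mathbf x)$ for $b\ge0$. In particular $\mathcal KH=H-1\le(1-1/K)H$, and so $\mathcal K^n1\le K(1-1/K)^n$. Choose $a\in(1,2]$ with $a^3(1-1/K)<1$. Then
\begin{equation}\label{gauge}
\sup_{\mathbf x}\Pi_{\mathbf x}\exp\Big(a^3\int_0^\infty g(\mathbf B_t)\,dt\Big)<\infty.
\end{equation}

Let $a'$ be the conjugate exponent of $a$, and put $k_t=k_t^{a^2}$. We use the extrapolation argument of \cite{Cou}. For $F\ge0$, H\"older's inequality and \eqref{gauge} give
\[
\int k_t(\mathbf x,\mathbf z)F(\mathbf z)\,d\mathbf z\le C\big(\Pi_{\mathbf x}[F(\mathbf B_t)^{a'}]\big)^{1/a'}\le Ct^{-d/a'}(\sup F)^{1/a}\Big(\int F\Big)^{1/a'}.
\]
Take $F=k_t(\cdot,\mathbf y)$. Its integral is bounded, by the symmetry of $k_t$ and \eqref{gauge}. Thus $m(t)=t^d\sup k_t$ satisfies $m(2t)\le Cm(t)^{1/a}$. Since $g$ is bounded, $m$ is bounded on $(0,1]$. As $1/a<1$, it is then bounded on $(0,\infty)$. Finally, H\"older's inequality under the Brownian bridge gives
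\[
k_t^a(\mathbf x,\mathbf y)\le k_t^{a^2}(\mathbf x,\mathbf y)^{1/a}\,k_t^0(\mathbf x,\mathbf y)^{1/a'}\le Ct^{-d}e^{-|\mathbf x-\mathbf y|^2/(2a't)}.
\]
This is the assertion, with $c=a'$.\qed

\end{document}
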